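\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Frob}{\mathrm F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}{\mathcal E}

\title[Triangles with a given covering number]
{Sharp spectral supersaturation for triangles with a given covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a graph with $m$ edges, $t(G)$ triangles and spectral radius
$\lambda>\sqrt m$. Cai and Zhang proved that $t(G)\ge\lambda-C$, with
$C>10^{45}$, if the triangles have no common vertex. We show that the optimal
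constant is $C=0.90399\ldots$, which gives the sharp bound
$t(G)\ge\lfloor\sqrt m\rfloor$ for every $m$. We then suppose that at least
$s$ vertices are needed to meet all triangles, where $s$ is arbitrary. Once $m$
exceeds an absolute constant, either $t(G)\ge s\lambda/2$ or $G$ is a complete
bipartite graph with a matching of size $s$ added. This yields
$t(G)\ge\frac s2(\lambda-1)-\frac{s^2}{8(\lambda-1)}$, where $1/8$ is best
possible, and determines the optimal additive constant for each fixed $s$.
The proofs use cuts defined by an edge chosen at random according to the
Perron vector.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with $m$ edges. Write $\lambda(G)$ for its
adjacency spectral radius and $t(G)$ for its number of triangles. The
\emph{triangle covering number} $\tau_3(G)$ is the least number of vertices
whose deletion destroys all triangles. Isolated vertices are ignored whenever
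we describe a graph.

Nosal~\cite{Nosal} showed that a graph with $\lambda(G)>\sqrt m$ has a
triangle, and Bollob\'as and Nikiforov~\cite{BN} obtained the counting version
$t(G)\ge\lambda(G)(\lambda(G)^2-m)/3$. At the threshold, Ning and
Zhai~\cite{NZ} proved that $\lambda(G)\ge\sqrt m$ implies
\begin{equation}\label{eq:NZ}
 t(G)\ge\left\lfloor\frac{\sqrt m-1}{2}\right\rfloor
\end{equation}
unless $G$ is complete bipartite.

The effect of the covering number was first studied for $n$-vertex graphs with
more than $n^2/4$ edges. Xiao and Katona~\cite{XK} treated $\tau_3(G)\ge2$, and
Liu and Mubayi~\cite{LM} and Balogh and Clemen~\cite{BC} treated
$\tau_3(G)\ge s$ for fixed $s$ and large $n$. Analogues under the condition
$\lambda(G)\ge\sqrt{\lfloor n^2/4\rfloor}$ are due to Li, Feng and
Peng~\cite{LFP1,LFP2}; see also Fang, Li, Lin and Ma~\cite{FLLM}. Under the
condition $\lambda(G)>\sqrt m$, Li, Feng and
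Peng~\cite[Conjecture~6.1]{LFP1} conjectured that $\tau_3(G)\ge2$ forces
$\sqrt m-O(1)$ triangles. This was recently confirmed.

\begin{theorem}[Cai--Zhang~\cite{CZ}]\label{thm:CZ}
If $\lambda(G)>\sqrt m$ and $\tau_3(G)\ge2$, then $t(G)\ge\lambda(G)-C$, where
$C=\binom{100000005}{6}+10$.
\end{theorem}

We determine the optimal constant in Theorem~\ref{thm:CZ} and extend the
theorem to every covering number. Let $G(a,b;s_1,s_2)$ be obtained from
$K_{a,b}$ by adding $s_1$ disjoint edges inside the part of size $a$ and $s_2$
disjoint edges inside the part of size $b$. The graphs $G_b=G(4b+3,b;2,0)$,
$b\ge2$, are the examples of Li, Feng and Peng~\cite{LFP1}. The \emph{prism}
consists of two disjoint triangles joined by a perfect matching; it has $m=9$,
$\lambda=3$ and $t=2$.

\begin{theorem}\label{thm:two}
Let $G$ be a graph with $m$ edges, $\lambda=\lambda(G)\ge\sqrt m$ and
$\tau_3(G)\ge2$. Then $t(G)>\lambda-\frac34$ unless $G$ is the prism or one of
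the graphs $G_b$. If $\lambda>\sqrt m$, then
\[
 t(G)\ge\lambda-C_0,\qquad C_0=0.90399\ldots,
\]
where $4+C_0$ is the largest root of $x^3-x^2-22x+14$, and equality holds
exactly for $G_2$. In particular
$t(G)\ge\lfloor\lambda\rfloor\ge\lfloor\sqrt m\rfloor$, with equality
throughout for every $G_b$.
\end{theorem}

In the next theorem $s$ may depend on $m$ in any way.

\begin{theorem}\label{thm:structure}
There is an absolute constant $m_0$ with the following property. Let $G$ have
$m\ge m_0$ edges, $\lambda=\lambda(G)\ge\sqrt m$ and $\tau_3(G)\ge s\ge1$.
Then either $t(G)\ge s\lambda/2$, or $G=G(a,b;s_1,s_2)$ with
$s_1+s_2=s\le\min\{a,b\}$. In both cases
\begin{equation}\label{eq:main}
 t(G)\ge\frac s2(\lambda-1)-\frac{s^2}{8(\lambda-1)},
\end{equation}
and $1/8$ cannot be replaced by a smaller constant.
\end{theorem}

Thus, for large $m$, the natural extension
$t(G)\ge\lfloor s(\sqrt m-1)/2\rfloor$ of \eqref{eq:NZ} holds when
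$s^2<8(\lambda-1)$. It is false in general, because the last term of
\eqref{eq:main} is needed. For fixed $s$ the best additive constant depends on
$s$ in an arithmetic way.

\begin{corollary}\label{cor:constants}
Fix $s\ge1$. Let $c_s$ be the least constant such that
$t(G)\ge\frac s2\sqrt m-c_s-o(1)$, as $m\to\infty$, for all $m$-edge graphs
with $\lambda(G)>\sqrt m$ and $\tau_3(G)\ge s$. Then
\[
 c_s=\begin{cases}
 3s/8,&1\le s\le14,\\
 209/20,&s=21,\\
 s/2,&\text{otherwise}.
 \end{cases}
\]
\end{corollary}

The prism shows that the classification in Theorem~\ref{thm:structure} needs
some lower bound on $m$. We have not computed $m_0$, and we do not know whether
\eqref{eq:main} holds for every $m$. The following slightly weaker bounds do.

\begin{theorem}\label{thm:all}
Let $G$ be a graph with $m$ edges, $\lambda=\lambda(G)\ge\sqrt m$ and
$\tau_3(G)\ge s\ge1$. Then $t(G)>\frac s2(\lambda-16)$. If $\lambda\ge7s$, then
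\[
 t(G)\ge\frac s2(\lambda-1)-\frac{s^2}{2(\lambda-1)}.
\]
\end{theorem}

Other recent bounds use the surplus $\lambda(G)-\sqrt m$ instead of the
covering number. Zhang and Zhai~\cite{ZZ} obtained $(m-1)/2$ triangles when
$\lambda(G)\ge(1+\sqrt{4m-3})/2$, and Chen, Li and Tang~\cite{CLT} proved
$t(G)\ge m(\lambda(G)-\sqrt m)$. These results do not apply, or give little,
when the surplus is close to zero, as it is for our extremal graphs.

Our method differs from the eigenvalue moment and Ramsey argument
of~\cite{CZ}. We choose an edge $yz$ at random according to the Perron vector,
remove the common neighbours of $y$ and $z$, and split the remaining vertices
according to adjacency to $y$. If there are few triangles, the edges inside
the two parts nearly form a matching. A resolvent estimate then shows that the
edges between the parts nearly form a matrix of rank one. Averaging over
neighbourhood cuts is a classical idea (see~\cite{EFPS,BBCLMS}), used for
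spectral supersaturation in~\cite{LFP2}. Our weighted counts of triangles and
$4$-cliques refine the walk and clique inequalities of
Nikiforov~\cite{Nikiforov} and Bollob\'as and Nikiforov~\cite{BN}. Stability
with an error of $o(m)$ edges was proved by Li, Liu and Zhang~\cite{LLZ}, and
graphs with added matching edges on both sides already appear
in~\cite{BC,LM}.

Section~\ref{sec:conv} fixes notation. Section~\ref{sec:cuts} treats the random
cuts and Section~\ref{sec:matrix} the matrix estimates.
Section~\ref{sec:matching} concerns bipartite graphs with an added matching.
Sections~\ref{sec:two} and~\ref{sec:large} determine the structure for covering
number two and for large $m$, respectively. The results above are deduced in
Section~\ref{sec:proofs}.

\section{Conventions}\label{sec:conv}

\subsection{Graphs, covers and cuts}

For a fixed graph $G=(V,E)$ containing a triangle, write $t=t(G)$,
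$\lambda=\lambda(G)$, and
\[
 \delta=\lambda^2-m,\qquad \ell=\lambda-1,\qquad u=\frac{t}{\lambda+1}.
\]
For $S\subseteq V$ put $e(S)=e(G[S])$ and $d_S(z)=|N(z)\cap S|$. Let
$W_z=V\setminus N(z)$, so that $z\in W_z$.

Let $\tau(F)$ be the vertex covering number of a graph $F$, and put
$\eta(F)=e(F)-\tau(F)$. This parameter is additive over components and does not
increase on passing to a subgraph. A star with $i$ edges has $\eta\ge i-1$, so
$\eta(F)=0$ exactly when the edges of $F$ form a matching. Moreover,
\begin{equation}\label{eq:covers}
 \tau_3(F)\le\eta(F),\qquad \tau_3(F)\le e(F)/3.
\end{equation}
For the first bound, note that deleting a vertex of a triangle lowers $\eta$ by
at least one. For the second, delete vertices of degree at least three while
possible; every remaining triangle is then a component.

The \emph{interior} of a cut $V=A\sqcup B$ is the graph $H=G[A]\cup G[B]$; the
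other edges are \emph{crossing}. Every triangle has an interior edge, so
$\tau(H)\ge\tau_3(G)$. Let $D$ be the number of interior edges of a maximum
cut. In a maximum cut, every vertex meets at least as many crossing edges as
interior edges.

\subsection{Perron weights and matrices}

Let $x$ be a nonnegative eigenvector for $\lambda$ with $\sum_vx_v=1$, and write
$x(S)=\sum_{v\in S}x_v$. We regard $x$ as a probability distribution, and write
$\E f(z)=\sum_zx_zf(z)$. The eigenvalue equations $\lambda x_v=x(N(v))$ give
\begin{equation}\label{eq:perron}
 \E\,d_S(z)=\lambda x(S),\qquad \E\,d(z)=\lambda,\qquad
 x_v\le\frac1{\lambda+1}.
\end{equation}
Let $X_j$ be the sum of $x(Q)$ over all $j$-cliques $Q$, and let $k_4$ be the
number of $4$-cliques. Then $X_3\le3u$ and $X_4\le4k_4/(\lambda+1)$.

For a cut $(A,B)$, let $H_A,H_B$ be the adjacency matrices of $G[A],G[B]$, and
let $K$ be the $A\times B$ matrix of crossing edges. For a real matrix $M$, put
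\[
 r(M)=\|M\|_{\Frob}^2-\|M\|_{\op}^2
     =\min_{\operatorname{rank}L\le1}\|M-L\|_{\Frob}^2.
\]
The second expression shows that
$r(PMQ)\le\|P\|_{\op}^2\|Q\|_{\op}^2\,r(M)$. It also shows that $r(M)$ is at
least the sum of the values of $r$ on disjoint blocks of rows.

\section{Cuts obtained from neighbourhoods}\label{sec:cuts}

\begin{lemma}[A random vertex]\label{lem:vertex}
We have $\E\,e(W_z)=X_3-\delta$ and $D\le2X_3-\delta$.
\end{lemma}

\begin{proof}
For every $z$,
\[
 \sum_{y\in N(z)}d(y)=m+e(N(z))-e(W_z).
\]
The left side has mean $\sum_y\lambda x_yd(y)=\lambda^2$, and
$\E\,e(N(z))=X_3$. This gives the identity. The cut $(N(z),W_z)$ therefore has
$2X_3-\delta$ interior edges on average.
\end{proof}

Fix a positive integer $s\le\tau_3(G)$. Choose an ordered pair $(y,z)$ of
adjacent vertices with probability $x_z/\lambda$, and write $\E'$ for the
expectation. By \eqref{eq:perron} this is a probability distribution, and $y$
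has distribution $x$. Put
\[
 C=N(y)\cap N(z),\qquad Y=N(y)\setminus N(z),\qquad H_{yz}=G[W_y]\cup G[Y],
\]
and
\[
 \xi=e(H_{yz})+|C|-s,\qquad \bar\xi=\E'\xi.
\]
The set $C$ together with a vertex cover of $H_{yz}$ meets every triangle.
Hence
\begin{equation}\label{eq:xi}
 \xi\ge\eta(H_{yz})\ge0,\qquad \bar\xi\ge\E\,\eta(G[W_z]),\qquad
 \E'|C|=\frac{2X_3}{\lambda}\le\frac{6u}{\lambda},
\end{equation}
where the last identity follows from
$\sum_{y\in N(z)}|N(y)\cap N(z)|=2e(N(z))$.

\begin{lemma}[A random edge]\label{lem:edge}
We have
\begin{align}
 \lambda(\delta+s+\bar\xi)&\le2t+2X_3+X_4,\label{eq:edge1}\\
 \lambda(\delta+s)+(\lambda-u)\bar\xi
 &\le2t+\frac{22}3u+\frac{24u^2}{\lambda}.\label{eq:edge2}
\end{align}
\end{lemma}

\begin{proof}
Let $n_j(z)$ count the triangles with exactly $j$ vertices in $N(z)$. Then
$\E\,n_3(z)=X_4$, and \eqref{eq:perron} gives
\[
 \lambda X_3=\E\bigl(n_1(z)+2n_2(z)+3n_3(z)\bigr)\le2t+X_4-\E\,n_1(z).
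\]
Also $n_1(z)=\sum_{y\in N(z)}e(N(y)\setminus N(z))$, so
$\lambda\E'e(Y)=\E\,n_1(z)$. By Lemma~\ref{lem:vertex},
\[
 \lambda\E'e(H_{yz})=\lambda(X_3-\delta)+\E\,n_1(z)\le2t+X_4-\lambda\delta.
\]
Adding $\lambda\E'|C|=2X_3$ proves \eqref{eq:edge1}.

Fix $(y,z)$ and write $H=H_{yz}$. We claim that
\begin{equation}\label{eq:k4}
 k_4\le t\left(|C|+\frac13+\frac{\eta(H)}4\right).
\end{equation}
At most $t|C|$ of the $4$-cliques meet $C$. Every other $4$-clique lies in
$W_y\cup Y$. If it has three vertices in one of these sets and one in the
other, it gives charge $1/3$ to each of its three triangles that meet both
sets. Otherwise it gives $1/4$ to each of its four triangles.

A triangle inside one set, with a vertex $v$, receives at most
$(d_H(v)-2)/4\le\eta(H)/4$. Now consider a triangle with $v$ in one set and
$p,q$ in the other. It receives at most $i/4+j/3$, where $i=d_H(v)$ and $j$ is
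the number of common neighbours of $p,q$ in $H$. The star at $v$ and the $j$
triangles on $pq$ lie in different sets, so
$\eta(H)\ge i-1+\max\{2j-1,0\}$. Thus $i/4+j/3\le\eta(H)/4+1/3$, which proves
\eqref{eq:k4}.

Averaging \eqref{eq:k4} and using \eqref{eq:xi} gives
$X_4\le u(24u/\lambda+4/3+\bar\xi)$. Substitute this and $X_3\le3u$ into
\eqref{eq:edge1} to obtain \eqref{eq:edge2}.
\end{proof}

\begin{lemma}[The size of the covering number]\label{lem:size}
If $\delta\ge0$, then $s\le\lambda+u$ and $s\le\lambda+\bar\xi$. If also
$2t<\lambda s$, then $u<s/2<\lambda$.
\end{lemma}

\begin{proof}
For every $z$ we have $s\le d(z)+\tau_3(G[W_z])$. Apply the two bounds in
\eqref{eq:covers} and average, using $\E\,e(W_z)\le X_3\le3u$ and
\eqref{eq:xi}. If $2t<\lambda s$, then $u<s/2$, so $s<\lambda+s/2$.
\end{proof}

\section{Matrix estimates}\label{sec:matrix}

\begin{lemma}[The resolvent bound]\label{lem:resolvent}
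Suppose that the interior of a cut $(A,B)$ has maximum degree less than
$\lambda$. Put
\[
 R_A=(I-H_A/\lambda)^{-1},\qquad R_B=(I-H_B/\lambda)^{-1},\qquad
 M=R_A^{1/2}KR_B^{1/2}.
\]
Then $r(M)\le\|M\|_{\Frob}^2-\lambda^2=\tr(R_AKR_BK^{\mathsf T})-\lambda^2$.
\end{lemma}

\begin{proof}
The matrices $R_A,R_B$ are positive definite. Let $x_A,x_B$ be the restrictions
of $x$, and put $f=R_A^{-1/2}x_A$ and $g=R_B^{-1/2}x_B$. The eigenvalue
equations become $Mg=\lambda f$ and $M^{\mathsf T}f=\lambda g$. Hence
$\|M\|_{\op}\ge\lambda$.
\end{proof}

Rounding a binary matrix to one of low rank is a familiar device; see
\cite[Section~10]{KSSS}. We need a version for rank one with a linear error.

\begin{lemma}[Rounding to a rectangle]\label{lem:round}
Let $K$ be a nonzero $0$--$1$ matrix. There are sets $A_0$ of rows and $B_0$ of
columns such that $K$ differs from the indicator matrix of $A_0\times B_0$ in
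$k\le3r(K)$ entries. If $1\le k\le\min\{|A_0|,|B_0|\}$, then
\[
 r(K)\ge\frac{(|A_0|-k)(|B_0|-k)}{\|K\|_{\Frob}^2}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ count the nonsingular $2\times2$ submatrices of $K$. Each has
determinant $\pm1$ and at most three ones. If
$\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $K$, the
Cauchy--Binet formula gives
\[
 \nu=\sum_{i<j}\sigma_i^2\sigma_j^2\le\|K\|_{\Frob}^2\,r(K).
\]
Since $K$ has $\|K\|_{\Frob}^2$ ones, some entry $K_{v_0y_0}=1$ lies in at most
$3r(K)$ nonsingular submatrices. Let $A_0$ be the support of column $y_0$, and
$B_0$ the support of row $v_0$. The differing entries are those with
$K_{vy}\ne K_{vy_0}K_{v_0y}$, and they correspond to these submatrices.

For the last assertion, fix a differing entry $(v,y)$. Take any row
$v_1\in A_0$ and column $y_1\in B_0$ containing no differing entry. The
submatrix on $\{v,v_1\}\times\{y,y_1\}$ is nonsingular, so
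$\nu\ge(|A_0|-k)(|B_0|-k)$.
\end{proof}

\section{Bipartite graphs with an added matching}\label{sec:matching}

\begin{lemma}[The extremal family]\label{lem:family}
Let $G=G(a,b;s_1,s_2)$ with $a,b\ge1$ and $s=s_1+s_2\ge1$. Then $m=ab+s$,
$t=s_1b+s_2a$, $\tau_3(G)=\min\{a,b,s\}$, and
\begin{equation}\label{eq:family}
 \lambda^2=ab+\frac{2t}{\ell}+\frac{4s_1s_2}{\ell^2}.
\end{equation}
Moreover, $\lambda>\sqrt m$ if and only if
\begin{equation}\label{eq:criterion}
 \phi:=\frac s2\sqrt m-t<\frac s2+\frac{2s_1s_2}{\sqrt m-1}.
\end{equation}
\end{lemma}

\begin{proof}
All triangles are destroyed by deleting one part, or one end of each added
edge. Deleting fewer than $\min\{a,b,s\}$ vertices leaves an added edge and a
vertex in each part, hence a triangle.

Let $A,B$ be the parts of sizes $a,b$. A vertex of $A$ has weight $x(B)/\ell$
if it lies in an added edge, and $x(B)/\lambda$ otherwise. Thus
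$\lambda x(A)=(a+2s_1/\ell)x(B)$, and similarly
$\lambda x(B)=(b+2s_2/\ell)x(A)$. Multiplying gives \eqref{eq:family}. Its
right side is decreasing in $\ell$. So $\lambda>\sqrt m$ exactly when that side
exceeds $m$ at $\ell=\sqrt m-1$, which is \eqref{eq:criterion}.
\end{proof}

Now let $G$ be any graph with a cut $(A,B)$ whose interior $H$ is a matching
with exactly $s=\tau_3(G)$ edges. Call the two ends of an edge of $H$
\emph{partners}, and put
\[
 \ex=2t-\ell(\delta+s).
\]
For $e\in E(H)$, let $V_e$ be the part not containing $e$. Divide $V_e$ into the
sets $S_e,P_e,O_e$ of vertices adjacent to two, one and no ends of $e$. Put
$c_e=|S_e|$, so that $t=\sum_ec_e$. Let $S_e'$ be the set of partners of vertices
of $S_e$. Then
\begin{equation}\label{eq:ce}
 c_e\ge1,\qquad\text{and}\qquad c_e\ge2\ \text{ if }S_e'\ne\varnothing,
\end{equation}
since otherwise one suitably chosen end of each other edge of $H$ would give
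$s-1$ vertices meeting all triangles. For $e\subseteq A$ and $z\in B$, the
eigenvalue equations give
\begin{equation}\label{eq:local}
 \ell x(e)=2x(S_e)+x(P_e),\qquad
 \lambda x(S_e)\le c_ex(A)+x(S_e'),\qquad \ell x_z\le x(A).
\end{equation}
For the last bound, use the equation at a heaviest vertex of $B$. The same
statements hold with $A$ and $B$ interchanged.

For $z\in V_e$, let $n_e(z)$ count the crossing edges that meet $e$ and lie
inside $W_z$. Define
\begin{equation}\label{eq:Gamma}
 \Gamma_e(z)=\ell n_e(z)-2\cdot\one_{S_e'}(z)-(\lambda-c_e)\one_{P_e}(z)
 +2c_e\one_{O_e}(z).
\end{equation}

\begin{lemma}[A weighted count]\label{lem:weighted}
We have
\[
 \ex\ge\sum_{e\in E(H)}\sum_{z\in V_e}x_z\Gamma_e(z)\ge-\frac{s^2}{\ell}.
\]
Writing $d=\one_{S_e'}(z)$, we also have
\begin{equation}\label{eq:cases}
 \Gamma_e(z)\ge\begin{cases}
 -2d,&z\in S_e,\\
 \lambda(c_e-1)-(\lambda+1)d,&z\in P_e,\\
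 2\lambda(c_e-d),&z\in O_e.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $n(z)$ count all crossing edges inside $W_z$. An edge $e$ of $H$ lies
inside $W_z$ with probability $1-\lambda x(e)+x(S_e)$, and
$X_3=\sum_e(c_ex(e)+x(S_e))$. Lemma~\ref{lem:vertex} therefore becomes
\begin{equation}\label{eq:matchid}
 \delta+s+\E\,n(z)=\sum_e(\lambda+c_e)x(e).
\end{equation}
The second bound in \eqref{eq:local} can be written as
\[
 (\lambda+c_e)x(S_e)\le c_e\bigl(1-x(P_e)-x(O_e)\bigr)+x(S_e').
\]
With the first identity there, it gives
\[
 \ell(\lambda+c_e)x(e)\le2c_e+2x(S_e')+(\lambda-c_e)x(P_e)-2c_ex(O_e).
\]
Insert this in \eqref{eq:matchid} and use $n(z)\ge\sum_{e:\,z\in V_e}n_e(z)$.
This proves the first inequality.

An end of $e$ that is not adjacent to $z$ is joined to the $c_e-d$ vertices of
$S_e\cap W_z$. This proves \eqref{eq:cases}. By \eqref{eq:ce}, it follows that
$\Gamma_e(z)\ge-2d$ in all three cases. Suppose that $H$ has $s_1$ edges in $A$
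and $s_2$ in $B$. By \eqref{eq:local}, $x(S_e')\le2s_2x(A)/\ell$ for
$e\subseteq A$, and symmetrically for $e\subseteq B$. Hence
$2\sum_ex(S_e')\le4s_1s_2/\ell\le s^2/\ell$.
\end{proof}

\section{Covering number two}\label{sec:two}

Throughout this section assume that
\begin{equation}\label{eq:hyp2}
 \delta\ge0,\qquad\tau_3(G)\ge2,\qquad t\le\lambda-\tfrac34.
\end{equation}

\begin{lemma}[Two interior edges]\label{lem:D2}
The interior of every maximum cut consists of two disjoint edges, and
$\tau_3(G)=2$. If $t=2$, then $G$ is the prism.
\end{lemma}

\begin{proof}
Fix a triangle $T$. Let $S$ be the set of vertices outside $T$ with at least two
neighbours in $T$, and let $S'\subseteq S$ consist of those with three. Put
\[
 \sigma=x(S)+x(S'),\qquad p=|S|+|S'|,\qquad q=|S'|+e(S).
\]
Then $\lambda x(T)=\E\,d_T(z)\le1+x(T)+\sigma$. Exactly $|S|+2|S'|$ triangles
have two vertices in $T$, and every edge inside $S$ forms a triangle with a
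vertex of $T$. So $p+q\le t-1<\lambda$.

Suppose that $S\ne\varnothing$, and let $\mu$ be the largest weight in $S$. The
equation at a vertex of $S$ of weight $\mu$ gives
\[
 \lambda\mu\le1-x(S)+e(S)\mu\le1-\sigma+q\mu.
\]
Since $\sigma\le p\mu$, we obtain
\[
 \frac{\sigma}{1-\sigma}\le\frac p{\lambda-q}\le\frac{p+q}{\lambda}
 \le\frac{t-1}{\lambda}.
\]
Thus $\sigma\le(t-1)/(2t-\frac14)$, and this also holds if $S=\varnothing$.
Summing $x(T)\le(1+\sigma)/\ell$ over all triangles gives
\[
 X_3\le\frac{t\,(3t-\frac54)}{(t-\frac14)(2t-\frac14)}<\frac32.
\]
By Lemma~\ref{lem:vertex}, $D\le2$. The first assertion follows because the
interior has vertex covering number at least $\tau_3(G)\ge2$.

If $t=2$, the two triangles are disjoint, so $X_3\le1$. Now
$2=D\le2X_3-\delta$ shows that $\delta=0$ and that $x$ is supported on these six
vertices. The support of $x$ is a union of components with spectral radius
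$\lambda\ge11/4$. The edges between the two triangles form a matching, since
there is no third triangle. With at most two such edges, the spectral radius is
at most $1+\sqrt3<11/4$. So the support spans a prism, and $m=\lambda^2=9$
leaves no further edge.
\end{proof}

From now on let $t\ge3$, so that $\lambda\ge15/4$. We use the notation of
Section~\ref{sec:matching} for a maximum cut with interior edges $e_1,e_2$, and
abbreviate $S_{e_i}$ to $S_i$, and so on. By \eqref{eq:hyp2},
\begin{equation}\label{eq:half}
 \ex=2t-\ell(\delta+2)\le\tfrac12.
\end{equation}

\begin{lemma}[The two edges lie in one part]\label{lem:opposite}
Some maximum cut has both interior edges in the same part.
\end{lemma}

\begin{proof}
Suppose not, and take a maximum cut with $e_1\subseteq A$, $e_2\subseteq B$ and
$c_1\ge c_2$. Each end of $e_1$ or $e_2$ meets at least two crossing edges.
Otherwise, moving it to the other part would give a cut of the required kind.

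First let $c_2\ge2$. The set $S_1'$ is empty, or is a single vertex outside
$S_1$, or is $e_2\subseteq S_1$. So \eqref{eq:cases} gives
$\Gamma_1(z)\ge\lambda\one_{B\setminus S_1}(z)-\pi(z)$, where $\pi\ge0$ and
$\sum_z\pi(z)\le\max\{\lambda+1,4\}=\lambda+1$. By \eqref{eq:local} and
$c_1\le t-2$,
\[
 \sum_{z\in B}x_z\Gamma_1(z)\ge\lambda x(B)-\frac{\lambda(t-1)+1}{\ell}\,x(A).
\]
Add the symmetric inequality for $e_2$. Lemma~\ref{lem:weighted} gives
\[
 \ex\ge\frac{\lambda(\lambda-t)-1}{\ell}\ge\frac{3\lambda/4-1}{\ell}>\frac12,
\]
contrary to \eqref{eq:half}.

Now let $c_2=1$, so that $c_1=t-1\ge2$. By \eqref{eq:ce}, $S_2'=\varnothing$;
that is, no end of $e_1$ is adjacent to both ends of $e_2$. Hence
$S_1'\subseteq O_1$. Put $\varepsilon=x(B\setminus S_1)$. By \eqref{eq:cases},
\[
 \sum_{z\in B}x_z\Gamma_1(z)\ge\lambda\varepsilon,\qquad
 \Gamma_2(z)\ge0\quad(z\in A).
\]
A vertex $z\in A\setminus(e_1\cup S_2)$ has no neighbour in $A$ and misses an
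end of $e_2$. So $n_2(z)\ge2$, and \eqref{eq:Gamma} gives $\Gamma_2(z)\ge\ell$.
From \eqref{eq:local} we have
\[
 \ell x(e_1)\le2x(B)-\varepsilon,\qquad \ell x(S_2)\le x(B),\qquad
 (\lambda+1)\varepsilon\ge\lambda x(B)-c_1x(A).
\]
Therefore
\begin{align*}
 \ex&\ge\lambda\varepsilon+\ell\bigl(x(A)-x(e_1)-x(S_2)\bigr)\\
 &\ge(\lambda+1)\varepsilon+\ell x(A)-3x(B)\\
 &\ge(\lambda-t)x(A)+(\lambda-3)x(B)\ge\tfrac34,
\end{align*}
again contrary to \eqref{eq:half}.
\end{proof}

\begin{lemma}[The crossing edges]\label{lem:same}
We have $G=G_b$ for some $b\ge2$.
\end{lemma}

\begin{proof}
Take a maximum cut with $e_1,e_2\subseteq A$. In Lemma~\ref{lem:resolvent} we
have $M=R_A^{1/2}K$. Put $p_i=|P_i|$, and let $M_i$ consist of the two rows of
$M$ indexed by $e_i$. The corresponding blocks of $R_A$ and $KK^{\mathsf T}$
are
\[
 \frac{\lambda^2}{\lambda^2-1}
 \begin{pmatrix}1&1/\lambda\\1/\lambda&1\end{pmatrix}
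 \quad\text{and}\quad
 \begin{pmatrix}d_1&c_i\\c_i&d_2\end{pmatrix},
\]
where $d_1,d_2\ge c_i$ and $d_1+d_2=2c_i+p_i$. It follows that
\begin{align*}
 \tr(M_iM_i^{\mathsf T})
 &=\frac{\lambda^2}{\lambda^2-1}\left(2c_i+p_i+\frac{2c_i}{\lambda}\right)
 =2c_i+p_i+\frac{2c_i}{\ell}+\frac{p_i}{\lambda^2-1},\\
 \det(M_iM_i^{\mathsf T})&\ge\frac{\lambda^2}{\lambda^2-1}\,c_ip_i.
\end{align*}
The smaller eigenvalue $r(M_i)$ is at least the determinant divided by the
trace. As $c_i\ge1$, this gives $r(M_i)\ge p_i/(p_i+2+2/\lambda)$. By
Lemma~\ref{lem:resolvent},
\begin{equation}\label{eq:rM}
 r(M_1)+r(M_2)\le r(M)\le\frac{\ex}{\ell}+\frac{p_1+p_2}{\lambda^2-1}.
\end{equation}
Hence $\ex\ge g(p_1)+g(p_2)$, where
\[
 g(p)=\frac{\ell p}{p+2+2/\lambda}-\frac p{\lambda+1}
 =\frac p{p+2+2/\lambda}\cdot\frac{\lambda^2-3-2/\lambda-p}{\lambda+1}.
\]

Counting edges gives $p_i\le m-2-2t\le\lambda^2-8$, so $g(p_i)\ge0$. Thus
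$\ex\ge0$ and $t\ge\ell$, which improves the bound to
$p_i\le\lambda^2-2\lambda$. The function $g$ is concave for $p\ge0$. For
$\lambda\ge15/4$ we have $g(1)>1/2$, since this is equivalent to
$2\lambda^2-3\lambda-13-6/\lambda>0$. Also $g(\lambda^2-2\lambda)>1/2$, since
the two factors in the product above then increase with $\lambda$ and exceed
$0.72$ and $0.83$ at $\lambda=15/4$. So $p_i\ge1$ would contradict
\eqref{eq:half}. Therefore $p_1=p_2=0$.

Now $M$ is obtained from $K$ by multiplying four rows by
$\sqrt{\lambda/\ell}>1$. By \eqref{eq:rM},
$r(K)\le r(M)\le1/(2\ell)<1/3$. Lemma~\ref{lem:round} shows that the crossing
edges form a complete bipartite graph. So $G=G(a,b;2,0)$, with $t=2b$ and
$b\ge2$.

From $\ell\le t\le\lambda-\frac34$ we get $2b+\frac34\le\lambda\le2b+1$. The
upper bound gives $ab+2\le(2b+1)^2$, so $a\le4b+3$. The lower bound and
\eqref{eq:family} give
\[
 ab=\lambda^2-\frac{4b}{\ell}\ge4b^2+3b+\frac9{16}-\frac{32}{15}>b(4b+2).
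\]
Hence $a=4b+3$.
\end{proof}

\section{Graphs with many edges}\label{sec:large}

In this section consider a sequence of graphs $G$ without isolated vertices,
together with positive integers $s$, such that
\begin{equation}\label{eq:hypL}
 m\to\infty,\qquad\delta\ge0,\qquad\tau_3(G)\ge s,\qquad2t<\lambda s.
\end{equation}
All implied constants are absolute. Fix a maximum cut $(A,B)$ with interior
$H$, and let $\Delta$ be the maximum degree of $H$. Since $\tau(H)\ge s$,
\begin{equation}\label{eq:etaH}
 \Delta-1\le\eta(H)\le D-s.
\end{equation}

\begin{lemma}[Bounded interior degrees]\label{lem:degree}
We have $\Delta=O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:size}, $u<\lambda$. Thus $t=O(\lambda^2)$ and
$D\le2X_3=O(\lambda)$. The Kruskal--Katona theorem
(see~\cite[Exercise~13.31]{Lovasz}) implies $k_4=O(t^{4/3})$, so
$X_4=O(\lambda^{5/3})$. Now \eqref{eq:edge1} gives $\bar\xi=o(\lambda)$. By
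Lemma~\ref{lem:size} again, $u<s/2\le(1/2+o(1))\lambda$. Then \eqref{eq:edge2}
improves the estimate to $\bar\xi=O(1)$.

Suppose that $s\le\lambda/6$. By \eqref{eq:xi}, $C$ is empty with probability at
least $1/2$. When $C$ is empty, $H_{yz}$ is the interior of a cut, so
$\xi\ge D-s$. Hence $D-s\le2\bar\xi$, and \eqref{eq:etaH} applies.

Suppose instead that $s>\lambda/6$. Fix a vertex $v$ and put
$\varepsilon=x(W_v)$. We first bound $\varepsilon$ from below. As in
Lemma~\ref{lem:size}, $d(z)\ge s-\eta(G[W_z])$ for every $z$. So
\[
 \sum_{z\in N(v)}x_zd_{N(v)}(z)
 =\sum_{z\in N(v)}x_z\bigl(d(z)-d_{W_v}(z)\bigr)
 \ge(1-\varepsilon)s-\bar\xi-\lambda\varepsilon.
\]
The left side is the sum of $x_p+x_q$ over the edges $pq$ inside $N(v)$. There
are at most $t$ such edges, and $\lambda(x_p+x_q)\le1+x(N(p)\cap N(q))$. So the
left side is at most $(t+X_3)/\lambda\le s/2+3$. It follows that
\[
 \varepsilon\ge\frac{s/2-O(1)}{s+\lambda}\ge\frac1{14}-o(1).
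\]

Let $z\in W_v$. The vertex $v$ has at least $d_H(v)$ neighbours in each part,
while $z$ has only $d_H(z)$ neighbours in its own part. So $G[W_z]$ contains a
star at $v$ with at least $d_H(v)-d_H(z)$ edges. By \eqref{eq:xi} and
\eqref{eq:perron},
\[
 \bar\xi\ge\sum_{z\in W_v}x_z\bigl(d_H(v)-d_H(z)-1\bigr)
 \ge\varepsilon d_H(v)-\frac{2D}{\lambda}-1.
\]
Hence $d_H(v)=O(1)$.
\end{proof}

\begin{lemma}[The exact structure]\label{lem:exact}
Every sufficiently late graph in the sequence is $G(a,b;s_1,s_2)$ for some
$a,b$ and some $s_1+s_2=s$.
\end{lemma}

\begin{proof}
Expand the resolvents in Lemma~\ref{lem:resolvent}:
\[
 \|M\|_{\Frob}^2=\sum_{i,j\ge0}\lambda^{-i-j}\tr(H_A^iKH_B^jK^{\mathsf T}).
\]
Each trace is at most $\Delta^{i+j}\|K\|_{\Frob}^2\le\Delta^{i+j}\lambda^2$, so
the terms with $i+j\ge3$ contribute $o(1)$. The constant term is $m-D$. The
terms with $i+j=1$ contribute at most $2t/\lambda<s$. By Cauchy--Schwarz, those
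with $i+j=2$ contribute at most $\frac32\Theta$, where
\[
 \Theta=\frac{\|H_AK\|_{\Frob}^2+\|KH_B\|_{\Frob}^2}{\lambda^2}\le2\Delta^2.
\]
Also $r(K)\le(1+\Delta/\lambda)^2r(M)$. Consequently,
\begin{equation}\label{eq:key}
 \delta+(D-s)+(1-o(1))\,r(K)\le\tfrac32\Theta+o(1).
\end{equation}
In particular $\delta$, $D-s$ and $r(K)$ are bounded.

Take $A_0,B_0$ and $k=O(1)$ from Lemma~\ref{lem:round}. By symmetry assume that
$a=|A_0|\ge b=|B_0|$. Then $ab=m-D+O(1)=(1+o(1))\lambda^2$. Call a vertex
\emph{exceptional} if its row or column contains a differing entry. There are at
most $2k$ such vertices. Every vertex meets a crossing edge, so all vertices
outside $A_0\cup B_0$ are exceptional. Deleting $B_0$ and the exceptional
vertices leaves a subgraph of $H$. By \eqref{eq:covers} and \eqref{eq:etaH},
\begin{equation}\label{eq:sb}
 s\le b+2k+\eta(H)=b+O(1).
\end{equation}

We claim that $b\to\infty$. Otherwise, along a subsequence, $b$, $s$ and $D$ are
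bounded, $t=O(\lambda)$, and $a$ has order $\lambda^2$. An edge inside $B_0$
would lie in at least $a-k$ triangles, so there is no such edge. Every edge of
$H$ therefore has an end outside $B_0$, and this end has degree at most
$\Delta+b+k$. Hence $t=O(1)$. This contradicts $1\le D\le6t/(\lambda+1)$.

The graph $H$ has at most $\eta(H)=O(1)$ disjoint paths with two edges, and its
degrees are bounded. So all but $O(1)$ of its edges are components of $H$ with
no exceptional end. Suppose that $s_1$ of these edges lie in $A_0$ and $s_2$ in
$B_0$. Then $s_1+s_2=s+O(1)$ and $t\ge s_1b+s_2a\ge(s_1+s_2)b$. Together with
\eqref{eq:sb} and $2t<\lambda s$, this gives $s\le\lambda/2+O(1)$. Thus
$2t\le(1/2+o(1))\lambda^2$.

The rows of $H_AK$ at the ends of the $s_1$ edges have squared norm $b$. There
are $O(1)$ other nonzero rows, each of squared norm $O(b)$. The columns of
$KH_B$ behave in the same way, with $a$ in place of $b$. Since $b\to\infty$, we
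have $a=o(\lambda^2)$, and so
\[
 \Theta=\frac{2s_1b+2s_2a+O(a)}{\lambda^2}\le\frac12+o(1).
\]
The right side of \eqref{eq:key} is therefore at most $3/4+o(1)$. This forces
$D=s$, so $H$ is a matching by \eqref{eq:etaH}. It also forces $k=0$, because
$k\ge1$ would give $r(K)\ge1-o(1)$ by Lemma~\ref{lem:round}. Hence $G$ has the
stated form.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The first assertion follows from Lemmas~\ref{lem:D2}--\ref{lem:same}. For
$b\ge2$, the graph $G_b$ has $t=2b$, $\tau_3=2$ and
$m=4b^2+3b+2<(2b+1)^2$. So $\lambda(G_b)>\sqrt m$ by \eqref{eq:criterion}. Write
$\lambda(G_b)=2b+\theta_b$. By \eqref{eq:family}, $\theta_b$ solves
\[
 b(4\theta-3)+\theta^2=2+\frac{2(1-\theta)}{2b+\theta-1}.
\]
The left side is smaller at $\theta=3/4$ and larger at $\theta=1$. Between these
values the left side increases, and the right side decreases, in both $b$ and
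$\theta$. Thus $3/4<\theta_b<1$, and $\theta_b$ is strictly decreasing in $b$.
For $b=2$, equation \eqref{eq:family} reads
$\lambda^3-\lambda^2-22\lambda+14=0$, so $\theta_2=C_0$. The prism has
$\lambda=\sqrt m$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the first bound we may assume $2t<\lambda s$. Then $u<s/2<\lambda$ by
Lemma~\ref{lem:size}, and \eqref{eq:edge2} gives
$\lambda s\le2t+32u<2t+16s$.

For the second, let $\lambda\ge7s$ and assume $2t\le\ell s$. Then
$u<s/2\le\lambda/14$, and \eqref{eq:edge2} gives
\[
 \frac{13}{14}\bar\xi\le\frac{8s}{3\lambda}+\frac{6s^2}{\lambda^2}
 \le\frac{74}{147}.
\]
So $\bar\xi<4/7$, while $\E'|C|\le3/7$ by \eqref{eq:xi}. Some pair $(y,z)$
therefore has $\xi=0$ and $C=\varnothing$. For this pair, the interior of the
cut $(W_y,N(y))$ is a matching with $s$ edges, and so $\tau_3(G)=s$.
Lemma~\ref{lem:weighted} now gives $2t\ge\ell s-s^2/\ell$.
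\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If no $m_0$ gave the stated alternative, a sequence of counterexamples would
satisfy \eqref{eq:hypL} and contradict Lemmas~\ref{lem:exact}
and~\ref{lem:family}.

To prove \eqref{eq:main}, we may assume that $2t\le\ell s$, and hence that
$G=G(a,b;s_1,s_2)$. A matching has spectral radius $1$, so
$\lambda\le\sqrt{ab}+1$. Therefore
\[
 \ell s\ge2t\ge4\sqrt{s_1s_2ab}\ge4\ell\sqrt{s_1s_2},
\]
and $16s_1s_2\le s^2$. By \eqref{eq:family},
$2t=\ell(\delta+s)-4s_1s_2/\ell\ge\ell s-s^2/(4\ell)$.

For sharpness, fix $\theta$ slightly below $\theta_0=(2-\sqrt3)/4$, and note
that $\theta_0(1-\theta_0)=1/16$. Let $s\to\infty$, and take $b=s$,
$s_2=\lfloor\theta s\rfloor$, $s_1=s-s_2$ and $a=\alpha s$. For $\alpha\ge2$ in
a bounded range, the quantity in \eqref{eq:criterion} is
\[
 \phi=s^2\psi(\alpha)+O(s),\qquad
 \psi(\alpha)=\tfrac12\sqrt\alpha-(1-\theta)-\theta\alpha,
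\]
and the right side of \eqref{eq:criterion} is $O(s)$. The function $\psi$ has
two simple roots. As $\theta\uparrow\theta_0$, the larger root $\alpha_0$ tends
to $7+4\sqrt3$, and $\psi'(\alpha_0)\to0$. For $a/s\to\alpha_0$, increasing $a$
by one changes $\phi$ by $(\psi'(\alpha_0)+o(1))s$, and changes the right side
of \eqref{eq:criterion} by $O(1)$. We can therefore choose
$a=(\alpha_0+o(1))s$ so that \eqref{eq:criterion} holds with a margin of at most
$(|\psi'(\alpha_0)|+o(1))s$. The resulting graph has $\lambda>\sqrt m$,
$\tau_3=s$, and
\[
 t\le\frac s2(\sqrt m-1)
 -\bigl(2\theta(1-\theta)-\sqrt{\alpha_0}\,|\psi'(\alpha_0)|-o(1)\bigr)
 \frac{s^2}{\sqrt m-1}.
\]
The coefficient in parentheses can be made arbitrarily close to $1/8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constants}]
We must find the upper limit of $\phi=\frac s2\sqrt m-t$. By
Theorem~\ref{thm:structure}, a large graph with $\phi>0$ is some
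$G(a,b;s_1,s_2)$ with $s_1+s_2=s\le\min\{a,b\}$, and we may take $s_1\ge s_2$.
Condition \eqref{eq:criterion} gives $c_s\le s/2$. Also $\phi>0$ implies
$4\sqrt{s_1s_2ab}<s\sqrt{ab+s}$, so $16s_1s_2\le s^2$ for large $m$. This forces
$s_2=0$ if $s\le14$, and $s_2\le1$ if $s=21$.

If $s_2=0$, then \eqref{eq:criterion} says $m<(2b+1)^2$, that is, $a\le4b+3$.
At $a=4b+3$ we have $\phi\to3s/8$. This settles $s\le14$.

Let $s\ge15$ and $s_2=1$. Let $\gamma,\gamma'$ be the two roots, in either
order, of $\gamma^2-\frac s2\gamma+s-1=0$. They are distinct and greater than
$1$, and
\[
 \phi=-(\sqrt a-\gamma\sqrt b)(\sqrt a-\gamma'\sqrt b)+o(1).
\]
Thus $\phi$ is bounded only if $a=\gamma^2b+j$, with $j$ bounded, for one of the
roots $\gamma$. In that case
\begin{equation}\label{eq:phi}
 \phi=\frac{(\gamma'-\gamma)j}{2\gamma}+o(1).
\end{equation}
For $s\ge15$, the number $s^2-16s+16=(s-8)^2-48$ is a square only when
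$s\in\{15,16,21\}$. For every other $s$, the number
$\gamma^2=\frac s2\gamma-s+1$ is irrational. Then every real number is a limit
of values of $j$ with $b\to\infty$. So $\phi$ can approach any value below
$s/2$, and $c_s=s/2$.

For $s=15$ take $a=16b-120$. Then $m=(4b-15)^2-210$ and $t=30b-120$, so $\phi$
tends to $15/2$ from below. For $s=16$ take $a=9b+24$. Then $m=(3b+4)^2$ and
$t=24b+24$, so $\phi=8$. Both families satisfy \eqref{eq:criterion}.

For $s=21$ the roots are $8$ and $5/2$. The limits in \eqref{eq:phi} are the
integer multiples of $11/32$ and of $11/40$, respectively. The largest of these
that does not exceed $21/2$ is $38\cdot11/40=209/20$. It is approached when
$b\equiv2\pmod4$ and $a=(25b+38)/4$, and it exceeds $3\cdot21/8$. Hence
$c_{21}=209/20$.
\end{proof}

\end{document}
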